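\documentclass[11pt]{amsart}

\usepackage{amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mcal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\mbb}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\gf}[1]{\ensuremath{\mathrm{GF}(#1)}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PH}{\ensuremath{\mathsf{PH}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\Nm}{\mathrm{N}}

\title[The missing axiom in characteristic zero]
{The missing axiom of matroid theory can be found in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
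Whitney asked for axioms that pick out the matroids arising from matrices.
For infinite fields, Mayhew, Newman, and Whittle proved that the missing
axiom cannot be written in certain languages that quantify over elements
and subsets of the ground set.
We show that in characteristic zero it can be written once we may also
quantify over relations on the ground set: a single second-order sentence
characterizes the complex-representable matroids.
The proof uses the recently announced zero-free half-plane for Dedekind
zeta functions, which also follows from the generalized Riemann hypothesis.
Our sentence has three blocks of relation quantifiers, and we prove that one
block is not enough.
We also show that the corresponding question for the reals, for positive
characteristic, or for an unspecified field cannot be answered either way
without settling an open problem in complexity theory.
\end{abstract}

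\maketitle

\section{Introduction}

Whitney \cite{Whi35} left open the problem of saying, in the terms of his
axioms, which matroids come from matrices.
His example of a matroid that does not is the Fano plane, so the problem
first arose in characteristic zero.

For infinite fields, the known results about finite lists of axioms are
negative.
V\'{a}mos \cite{Vam78} ruled out a first-order axiom in a setting that allows
infinite ground sets.
Mayhew, Newman, and Whittle \cite{MNW14} posed the problem for finite
matroids, in a monadic second-order language, MSOL, that has a rank function,
cardinalities, and addition.
They conjectured that no axiom exists, and proved this for sentences having
one block of set quantifiers followed by one block of element quantifiers.
In \cite{MNW18} they allowed arbitrary quantification over sets, in a language
with an independence predicate and no arithmetic, and again found that there
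is no axiom.

The standard next step is full second-order logic, SOL, in which we may
also quantify over relations on the ground set.
Its variables still range over nothing but the matroid itself, and there are
no variables for scalars or vectors.
It is observed in \cite{MNW18} that any language that can assert the existence
of a suitable matrix can axiomatize representability, but it is not evident
that SOL is such a language.
A relation on $n$ elements holds only polynomially many bits, whereas the
entries of a complex representation can be forced to have superpolynomial
degree over \mbb{Q} (Remark~\ref{degree}).
In fact we will see that SOL cannot axiomatize representability over \mbb{Q}.
Our main result is that it succeeds over \mbb{C}.

\begin{theorem}
\label{main}
There is a sentence, $\psi$, in SOL such that a matroid is representable
over \mbb{C} if and only if it satisfies $\psi$.
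The sentence consults the matroid only by asking whether sets are
independent, and its relation quantifiers form three blocks,
$\forall\exists\forall$.
\end{theorem}

A matroid is representable over \mbb{C} exactly when it is representable over
some field of characteristic zero, and exactly when it is algebraic over such
a field \cite{Ing71}.
So $\psi$ axiomatizes those properties too.
As far as we know, this is the first finite axiomatization of representability
over an infinite field in a language of this kind.
It is consistent with the conjecture in \cite{MNW14}, which concerns the
monadic language.

The proof depends on the following recent result.

\begin{theorem}[\cite{CT26,Liu26}]
\label{zerofree}
There is a constant $\theta<1$ such that, for every number field $L$, the
Dedekind zeta function $\zeta_{L}(s)$ has no zero with
$\operatorname{Re}s>\theta$.
\end{theorem}

Cureton and Thorner obtained this by extending the work of OpenAI
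\cite{Ope26a} on the quasi-Riemann hypothesis.
Liu \cite{Liu26} gives a further treatment, and records their value
$\theta=31/32$.
These sources are preprints, and we have not checked their proofs.
A cautious reader may regard Theorem~\ref{zerofree} as a hypothesis, implied
by the generalized Riemann hypothesis.
We use it only for Theorem~\ref{main}, Theorem~\ref{criterion}, and
Corollary~\ref{small}.
Even without it, every matroid that satisfies $\psi$ is representable
over \mbb{C}.

The axiom itself is easy to state in words.
It is condition (ii) below.

\begin{theorem}
\label{criterion}
There is an integer $n_{0}$ such that the following are equivalent for every
matroid $M$ with $n\geq n_{0}$ elements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is representable over \mbb{C}.
\item For every positive integer $m<2^{n^{6}}$, there is a prime
$p<2^{n^{8}}$ such that $p\equiv 1\pmod m$ and $M$ is representable
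over \gf{p}.
\end{enumerate}
\end{theorem}

We have not tried to optimize the exponents.
Taking $m=1$ shows that complex-representable matroids have representations
of polynomial bit length.

\begin{corollary}
\label{small}
Every sufficiently large complex-representable matroid with $n$ elements is
representable over a prime field of order less than $2^{n^{8}}$.
\end{corollary}

For comparison, the bound of Bell, Funk, Kim, and Mayhew \cite{BFKM20} on the
smallest field for an arbitrary representable matroid is triply exponential.

If \mcal{F} is a collection of fields, then $M(\mcal{F})$ denotes the class of
matroids representable over some member of \mcal{F}.
A sentence is \emph{existential} or \emph{universal} if its relation
quantifiers all come first and are all of that type.
Our next result shows that some alternation is needed in Theorem~\ref{main}.
When $\mbb{C}\in\mcal{F}$, it extends the main theorem of \cite{MNW14} to
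relations of any arity and to arbitrary quantification over elements.

\begin{theorem}
\label{oneblock}
Let \mcal{K} be a finite set of sentences in SOL, each existential or
universal.
If every complex-representable matroid satisfies \mcal{K}, then so does some
matroid that is representable over no field.
\end{theorem}

We do not decide whether SOL can axiomatize representability over \mbb{R},
in characteristic $p$, or over an unspecified field.
Our last result explains the difficulty.
Let $H(\mcal{F})$ be the problem of deciding whether a system of integer
polynomial equations has a solution in some member of \mcal{F}.
We write \PH\ for the polynomial-time hierarchy and \EXP\ for
time $2^{n^{O(1)}}$.

\begin{theorem}
\label{barrier}
Let \mcal{F} be a collection of fields.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M(\mcal{F})$ can be axiomatized in SOL, then $H(\mcal{F})\in\PH$.
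\item Suppose that \mcal{F} is $\{\mbb{R}\}$, or consists of all fields of a
fixed characteristic $p$, or of all fields.
If $M(\mcal{F})$ cannot be axiomatized in SOL, then $\PH\ne\EXP$.
\end{enumerate}
\end{theorem}

For the collections in (ii), both conclusions are open.
The Nullstellensatz in characteristic $p$ and the existential theory of the
reals have only just been placed in the counting hierarchy \cite{AGS26,Mei26}.
On the other hand, $H(\{\mbb{Q}\})$ has been shown to be undecidable
\cite{Ope26b,BB26}, so (i) rules out an axiom for \mbb{Q}.
Thus, in contrast with the monadic results, the existence of a second-order
axiom depends on the infinite field.

The closest precedent for Theorem~\ref{main} is due to Koiran \cite{Koi96}.
Assuming the generalized Riemann hypothesis, he placed $H(\{\mbb{C}\})$ in \PH\
by counting the primes modulo which a system is solvable.
That idea is the basis of our proof.
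His theorem does not apply as it stands, because a matroid imposes
exponentially many equations and inequations, which the sentence can only
inspect through the independence predicate.
Rojas \cite{Roj03} showed that weaker hypotheses on zeros suffice for Koiran's
theorem, and Baldwin and Sivek \cite{BS26} have used the new half-plane to
remove the Riemann hypothesis from results on $3$-manifolds.
The effective Nullstellensatz was applied to matroid representations
in \cite{BFKM20}.

The proof of Theorem~\ref{main} runs as follows.
In Section~\ref{equations} we show that a complex-representable matroid has a
representation over a number field of singly exponential degree and
logarithmic discriminant.
For any other matroid, the characteristics in which it is representable all
divide an integer with singly exponentially many digits.
In the first case, Section~\ref{primes} supplies small primes at which to
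reduce the representation, even after an $m$th root of unity has been
adjoined.
In the second case, there are too few characteristics to serve every $m$.
The numbers in the resulting criterion are short enough to be written as
relations, and this gives the sentence (Section~\ref{proof}).
Sections~\ref{block} and~\ref{other} contain the proofs of
Theorems~\ref{oneblock} and~\ref{barrier}.

\section{A second-order language for matroids}
\label{logic}

\subsection{Formulas}
As in \cite{MNW14}, a matroid is a finite set $E$ with a rank function $r$.
The language MSOL has variables for elements and for subsets of $E$.
Set terms are built from set variables, singletons, $\emptyset$, and $E$ by
Boolean operations.
Integer terms are built from constants and the expressions $|X|$ and $r(X)$ by
addition.
Terms are compared using $=$, $\in$, $\subseteq$, and $\leq$.

We obtain SOL by adding, for every $k\geq 2$, variables $R$ that range over
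subsets of $E^{k}$, together with the atomic formulas $R(x_{1},\ldots,x_{k})$.
These variables may be quantified freely.
We count set variables as \emph{relation variables} of arity one, and we
abbreviate $r(X)=|X|$ to $\Ind(X)$.

A formula is \emph{existential} if it consists of a block of existential
relation quantifiers followed by a formula in which only elements are
quantified.
\emph{Universal} formulas are defined in the same way.
Up to equivalence, each of these two classes is closed under $\land$ and $\lor$.
A class of matroids is \emph{axiomatized} by a sentence if its members are
exactly the matroids that satisfy the sentence.

\begin{remark}
\label{finite}
A fixed matroid can be described up to isomorphism by a sentence that uses
$\Ind$ and quantifies only over elements.
So if a sentence axiomatizes a class among matroids with at least $n_{0}$
elements, we can correct it on the smaller matroids without changing its
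pattern of relation quantifiers.
\end{remark}

\subsection{Coding}
A formula is \emph{pure} if it contains no integer term.
Such a formula is an ordinary second-order statement about $E$ and its free
relation variables.
We use the following classical theorem, in which relations are given to an
algorithm by their tables.

\begin{theorem}[Fagin \cite{Fag74}, Stockmeyer \cite{Sto76}]
\label{fagin}
An isomorphism-invariant property of non-empty finite sets equipped with
relations of fixed arities is defined by a pure existential formula if and only
if it is in $\mathsf{NP}$.
It is defined by a pure formula if and only if it is in \PH.
\end{theorem}

In particular, a property that can be tested in polynomial time is defined by a
pure universal formula, and so is its negation.

Let $|E|=n$, and let $\prec$ be a linear order on $E$.
Then $E^{k}$ is ordered lexicographically, so a $k$-ary relation can be read as
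the binary expansion of an integer in $[0,2^{n^{k}})$.
A $(k+2)$-ary relation can be read as a square matrix of such integers, with
rows and columns indexed by $E$.

\section{Equations for a representation}
\label{equations}

In this section $n\geq 2$, and all implied constants are absolute.
If $f$ is a non-zero integer polynomial, then $\|f\|$ is the sum of the absolute
values of its coefficients, and the \emph{size} of $f$ is
$\max\{\deg f,\log\|f\|\}$.
Note that $\|fg\|\leq\|f\|\,\|g\|$.

Fix $k\leq n$, and take a $k\times n$ matrix of indeterminates.
For a $k$-element subset $B$ of $\{1,\ldots,n\}$, let $\Delta_{B}$ be the
determinant of the columns in $B$.
Let $y$ be one more indeterminate.
If \mcal{B} and \mcal{D} are disjoint families of $k$-element sets, then
$\Sigma(\mcal{B},\mcal{D})$ is the system consisting of the polynomials
\[
\Delta_{D}\quad(D\in\mcal{D})
\qquad\text{and}\qquad
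1-y\prod_{B\in\mcal{B}}\Delta_{B}.
\]
A zero of this system is a matrix in which the members of \mcal{B} are
independent and the members of \mcal{D} are dependent.
If $M$ is a rank-$k$ matroid on $\{1,\ldots,n\}$, then $\Sigma_{M}$ is the system
in which \mcal{B} is the family of bases and \mcal{D} contains all other
$k$-element sets.
Thus $M$ is representable over a field $K$ if and only if $\Sigma_{M}$ has a
zero over $K$.

Write $\Sigma=\Sigma(\mcal{B},\mcal{D})=\{f_{1},\ldots,f_{s}\}$, and rename its
variables $z_{1},\ldots,z_{N}$.
Set $\nu=n^{2}+1$ and $d=n2^{n}+1$.
Then
\[
N\leq\nu,\qquad s\leq 2^{n}+1,\qquad \deg f_{i}\leq d,\qquad
\|f_{i}\|\leq 1+(n!)^{2^{n}}.
\]

\begin{theorem}[Koll\'{a}r \cite{Kol88}]
\label{kollar}
Let $d\geq 3$ and $\nu\geq 2$.
Let $f_{1},\ldots,f_{s}$ be polynomials over a field $K$, with degree at most
$d$, in at most $\nu$ variables.
They have no common zero over the algebraic closure of $K$ if and only if
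$\sum g_{i}f_{i}=1$ for some polynomials $g_{i}$ over $K$ with degree at most
$d^{\nu}$.
\end{theorem}

Let $I$ be a subset of $\{1,\ldots,N\}$, and regard each $f_{i}$ as a polynomial
in the variables outside $I$, with coefficients in $\mbb{Z}[z_{I}]$.
The identity $\sum g_{i}f_{i}=1$, with $\deg g_{i}\leq d^{\nu}$, is a system of
linear equations
\begin{equation}
\label{linear}
C_{I}u=e
\end{equation}
in the coefficients of the $g_{i}$.
Since $d^{\nu}=2^{O(n^{3})}$, the matrix $C_{I}$ has $2^{O(n^{5})}$ rows and
columns.
Its non-zero entries are members of $\mbb{Z}[z_{I}]$ with size $2^{O(n)}$, and
$e$ is a standard basis vector.

We say that $I$ is \emph{free} if $\Sigma$ has a zero over the algebraic closure
of $\mbb{Q}(z_{I})$ whose coordinates in $I$ are the indeterminates $z_{I}$.

\begin{lemma}
\label{specialize}
For every $I$, there is a non-zero polynomial $h_{I}\in\mbb{Z}[z_{I}]$, of size
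$2^{O(n^{5})}$, with the following property.
Let $K$ be an algebraically closed field, and let $a\in K^{I}$ satisfy
$h_{I}(a)\ne 0$.
Then $a$ extends to a zero of $\Sigma$ over $K$ if and only if $I$ is free.
\end{lemma}

\begin{proof}
By Theorem~\ref{kollar}, $I$ is free if and only if $C_{I}$ and
$[\,C_{I}\mid e\,]$ have different ranks over $\mbb{Q}(z_{I})$.
Similarly, $a$ extends to a zero if and only if these matrices have different
ranks after $a$ is substituted for $z_{I}$.

In each of the two matrices choose a non-zero minor of the largest possible
order, with the empty minor equal to $1$.
Let $h_{I}$ be their product.
If $h_{I}(a)\ne 0$, then the substitution changes neither rank, and this proves
the equivalence.
If the entries of a $t\times t$ matrix have degree at most $d$ and norm at most
$H$, then its determinant has degree at most $td$ and norm at most $t!H^{t}$.
As $t\leq 2^{O(n^{5})}$, the bound on the size follows.
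\end{proof}

Now let $\Sigma=\Sigma_{M}$.
The polynomial $h_{\emptyset}$ is a non-zero integer.
By taking $K=\mbb{C}$, we see that $\emptyset$ is free if and only if $M$ is
representable over \mbb{C}.
Taking $K$ to have positive characteristic gives the next result.

\begin{corollary}
\label{badprimes}
If $M$ is not representable over \mbb{C}, then there is a non-zero integer $h$,
with $\log|h|\leq 2^{O(n^{5})}$, that is divisible by every prime $p$ such that
$M$ is representable in characteristic $p$.
\end{corollary}

\begin{lemma}
\label{point}
If $M$ is representable over \mbb{C}, then $\Sigma_{M}$ has a zero
$(\alpha_{1},\ldots,\alpha_{N})$ in which each $\alpha_{j}$ is a root of a
non-zero polynomial $q_{j}\in\mbb{Z}[z]$ of size $2^{O(n^{5})}$.
\end{lemma}

\begin{proof}
Since $\emptyset$ is free, we can choose a maximal free set $I$.
For $j\notin I$, regard $h_{I\cup j}$ as a polynomial in $z_{j}$, and let
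$c_{j}\in\mbb{Z}[z_{I}]$ be one of its non-zero coefficients.
The product $h_{I}\prod_{j\notin I}c_{j}$ is non-zero, and its degree, $\delta$,
is at most $2^{O(n^{5})}$.
Hence it is non-zero at some $a\in\{0,\ldots,\delta\}^{I}$.
By Lemma~\ref{specialize}, $a$ extends to a complex zero $\alpha$
of $\Sigma_{M}$.

For $j\in I$, let $q_{j}(z)=z-a_{j}$.
For $j\notin I$, let $q_{j}(z)=h_{I\cup j}(a,z)$, which is a non-zero polynomial
because $c_{j}(a)\ne 0$.
The set $I\cup j$ is not free, and yet $(a,\alpha_{j})$ extends to a zero.
So Lemma~\ref{specialize} implies that $q_{j}(\alpha_{j})=0$.
Finally,
$\|q_{j}\|\leq\|h_{I\cup j}\|(\delta+1)^{\deg h_{I\cup j}}$,
so $q_{j}$ has size $2^{O(n^{5})}$.
\end{proof}

\section{Small primes}
\label{primes}

If $L$ is a number field, then $n_{L}$ is its degree, $d_{L}$ is its
discriminant, and $\mcal{O}_{L}$ is its ring of integers.
We set $Q_{L}=n_{L}+\log|d_{L}|$.

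\begin{lemma}
\label{disc}
Let $L=\mbb{Q}(\alpha_{1},\ldots,\alpha_{t})$, where each $\alpha_{j}$ is a root of
a non-zero polynomial $q_{j}\in\mbb{Z}[z]$ of size at most $S$.
Then
\[
n_{L}\leq\prod_{j}\deg q_{j}
\qquad\text{and}\qquad
\log|d_{L}|\leq n_{L}(\log n_{L}+2tS^{2}).
\]
\end{lemma}

\begin{proof}
Let $\beta_{j}$ be the product of $\alpha_{j}$ and the leading coefficient of
$q_{j}$.
Then $\beta_{j}$ is an algebraic integer, and its conjugates have absolute value
at most $\|q_{j}\|\leq\exp(S)$.
The products $\prod_{j}\beta_{j}^{i_{j}}$, where $0\leq i_{j}<\deg q_{j}$, span $L$
over \mbb{Q}.
This gives the first inequality.
Choose a basis from among these products.
Its discriminant is a non-zero integer multiple of $d_{L}$, and all conjugates of
its members have absolute value at most $\exp(tS^{2})$.
Hadamard's inequality now gives the second.
\end{proof}

The next lemma is our only use of Theorem~\ref{zerofree}.
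The argument is the standard one of Lagarias and Odlyzko \cite{LO77}.
A full Chebotarev theorem under the same hypothesis is proved in \cite{FSW26}.

\begin{lemma}
\label{prime}
There are constants $c_{1}$ and $c_{2}$ such that, for every number field $L$ and
every positive integer $Z$, there is a prime
\[
p\leq c_{1}\bigl(Q_{L}(1+\log Z)\bigr)^{c_{2}}
\]
that does not divide $Z$, and a ring homomorphism from $\mcal{O}_{L}$ onto \gf{p}.
\end{lemma}

\begin{proof}
Take $\theta\geq 1/2$ as in Theorem~\ref{zerofree}, and let
$\sigma=(1+\theta)/2$.
Implied constants in this proof depend only on $\theta$.

Write $s=\operatorname{Re}s+it$.
By \cite[Lemmas~5.4 and~5.6]{LO77}, $\zeta_{L}$ has $O(Q_{L}\log(|t|+2))$
non-trivial zeros $\rho$ with $|\operatorname{Im}\rho-t|\leq 1$, and for
$1/2\leq\operatorname{Re}s\leq 2$ we have
\[
\frac{\zeta_{L}'}{\zeta_{L}}(s)+\frac{1}{s-1}
=\sum_{|\operatorname{Im}\rho-t|\leq 1}\frac{1}{s-\rho}
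+O(Q_{L}\log(|t|+2)).
\]
If $\sigma\leq\operatorname{Re}s\leq 2$, then every $\rho$ is at distance at least
$(1-\theta)/2$ from $s$.
So in this strip the left side is $O(Q_{L}\log(|t|+2))$.

For $x\geq 2$, consider the following sum over prime ideals $\mathfrak{p}$ and
positive integers $j$:
\[
\Psi(x)=\sum_{\Nm\mathfrak{p}^{j}\leq x}
\Bigl(1-\frac{\Nm\mathfrak{p}^{j}}{x}\Bigr)\log\Nm\mathfrak{p}
=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}
-\frac{\zeta_{L}'}{\zeta_{L}}(s)\frac{x^{s}}{s(s+1)}\,ds.
\]
We move the line of integration to $\operatorname{Re}s=\sigma$.
The only pole that we cross is at $s=1$, so
\begin{equation}
\label{psi}
\Psi(x)=x/2+O(Q_{L}x^{\sigma}).
\end{equation}

Assume that there is no prime ideal whose norm is a prime $p\leq x$ with
$p\nmid Z$.
Then every ideal appearing in $\Psi(x)$ lies over a rational prime that either
divides $Z$ or is at most $\sqrt{x}$.
The ideals over any one rational prime contribute at most $n_{L}\log x$.
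Since $\sigma\geq 3/4$, it follows that
\[
\Psi(x)\leq n_{L}(\sqrt{x}+\log_{2}Z)\log x
=O\bigl(Q_{L}(1+\log Z)x^{\sigma}\bigr).
\]
Comparing this with \eqref{psi} gives $x^{1-\sigma}=O(Q_{L}(1+\log Z))$.
So the assumption fails when $x=c_{1}(Q_{L}(1+\log Z))^{c_{2}}$, where
$c_{2}=1/(1-\sigma)$ and $c_{1}$ is large enough.
Reduction modulo the resulting prime ideal is the desired homomorphism.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{criterion}}]
Assume that (i) holds, and let $m<2^{n^{6}}$ be a positive integer.
Take $\alpha_{1},\ldots,\alpha_{N}$ and $q_{1},\ldots,q_{N}$ from
Lemma~\ref{point}.
Let $\omega$ be a primitive $m$th root of unity, and set
$L=\mbb{Q}(\alpha_{1},\ldots,\alpha_{N},\omega)$.
We apply Lemma~\ref{disc} to the polynomials $q_{1},\ldots,q_{N}$ and $z^{m}-1$,
all of which have size $2^{O(n^{6})}$.
This gives
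\[
n_{L}\leq\bigl(2^{O(n^{5})}\bigr)^{n^{2}+1}\,2^{n^{6}}=2^{O(n^{7})},
\qquad\text{and then}\qquad
Q_{L}\leq 2^{O(n^{7})}.
\]
Let $Z$ be the product of $m$ and the absolute values of the leading coefficients
of $q_{1},\ldots,q_{N}$.
Then $\log Z\leq 2^{O(n^{5})}$.
Lemma~\ref{prime} provides a prime $p\leq 2^{O(n^{7})}$ that does not divide $Z$,
and a homomorphism $\pi\colon\mcal{O}_{L}\to\gf{p}$.
If $n$ is large, then $p<2^{n^{8}}$.

As $\pi(Z)\ne 0$, we can extend $\pi$ to $\mcal{O}_{L}[1/Z]$.
This ring contains every $\alpha_{j}$, so
$(\pi(\alpha_{1}),\ldots,\pi(\alpha_{N}))$ is a zero of $\Sigma_{M}$ over \gf{p}.
Hence $M$ is representable over \gf{p}.
Moreover, $\prod_{i=1}^{m-1}(1-\omega^{i})=m$ and $\pi(m)\ne 0$, so $\pi(\omega)$
has multiplicative order exactly $m$.
Therefore $m$ divides $p-1$, and (ii) holds.

Conversely, assume that (ii) holds and (i) does not.
Let $h$ be the integer from Corollary~\ref{badprimes}, and let $P$ be the product
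of the numbers $p-1$, where $p$ ranges over the prime divisors of $h$.
Then $1\leq P\leq|h|$.
By (ii), every positive integer less than $2^{n^{6}}$ divides $P$.
Chebyshev's estimate for the least common multiple of these integers shows that
$\log P\geq c\,2^{n^{6}}$, for an absolute constant $c>0$.
But $\log|h|\leq 2^{O(n^{5})}$, which is a contradiction when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Let $\prec$, $m$, $p$, and $A$ be relation variables with arities $2$, $6$, $8$,
and $10$, and let $X$ be a set variable.
When $\prec$ is a linear order, we read $m$ and $p$ as integers and $A$ as a
matrix, as in Section~\ref{logic}.
Consider the following properties, each of which is declared to be false if
$\prec$ is not a linear order.
\begin{itemize}
\item $\mathrm{Pos}(\prec,m)$: the integer $m$ is positive.
\item $\mathrm{Prime}(\prec,m,p)$: the integer $p$ is prime, and $m$
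divides $p-1$.
\item $\mathrm{Lin}(\prec,p,A,X)$: the integer $p$ is prime, and the columns of
$A$ indexed by $X$ are linearly independent modulo $p$.
\end{itemize}
All three can be tested in polynomial time, by Gaussian elimination and the
primality test of \cite{AKS04}.
By Theorem~\ref{fagin}, they and their negations are defined by pure universal
formulas.
Let $\psi_{0}$ be the sentence
\begin{multline*}
\forall{\prec}\ \forall m\ \exists p\ \exists A\ \forall X\quad
\mathrm{Pos}(\prec,m)\to\\
\mathrm{Prime}(\prec,m,p)\land
\bigl(\Ind(X)\leftrightarrow\mathrm{Lin}(\prec,p,A,X)\bigr).
\end{multline*}
An $n$-element matroid is representable over \gf{p} if and only if it is
represented by an $n\times n$ matrix with entries in $\{0,\ldots,p-1\}$.
So a non-empty matroid satisfies $\psi_{0}$ exactly when it satisfies condition
(ii) of Theorem~\ref{criterion}.

The formula that follows $\forall X$ is equivalent to
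\[
\neg\mathrm{Pos}\lor\bigl(\mathrm{Prime}\land(\neg\Ind\lor\mathrm{Lin})
\land(\Ind\lor\neg\mathrm{Lin})\bigr),
\]
and hence to a universal formula.
Thus the relation quantifiers of $\psi_{0}$ can be arranged in three blocks,
$\forall\exists\forall$.
By Theorem~\ref{criterion}, $\psi_{0}$ axiomatizes complex-representability among
matroids with at least $n_{0}$ elements, and Remark~\ref{finite} turns it into the
required sentence $\psi$.
\end{proof}

\section{One block of quantifiers is not enough}
\label{block}

We follow the plan of \cite{MNW14}.
We change a representable matroid so that it becomes non-representable, and then
change it again so that it becomes representable, each time in a place where the
sentence does not look.
The Kinser matroids used there offer fewer such places than they have elements,
and we need superpolynomially many.
We find them in gain-graphic matroids, which also play a central role in
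\cite{MNW18}.

Let $k\geq 4$ be an even integer, let $e_{1},e_{2}$ be the standard basis of
$\mbb{Z}^{2}$, and let
\[
T=\{0\}\cup\{\pm 2^{i}e_{1},\ \pm 2^{i}e_{2} : 0\leq i<k\}.
\]
We construct a graph with vertices $1,\ldots,2k$.
For each $i<j$ and each $t\in T$, there is an edge that has \emph{gain} $t$ when
traversed from $i$ to $j$, and gain $-t$ in the other direction.
There is also a half-edge, called a \emph{joint}, at each vertex.
Let $E$ be the set of edges and joints, so that $|E|=O(k^{3})$.
The gain of a directed cycle is the sum of the gains of its edges.
Its coordinates have absolute value at most $k2^{k}$.

For a subgroup $\Lambda$ of $\mbb{Z}^{2}$, let $M_{\Lambda}$ be the frame matroid on
$E$ in which a cycle is \emph{balanced} when its gain is in $\Lambda$
\cite{Zas91}.
The rank of $X\subseteq E$ is the number of vertices incident with $X$, minus the
number of components of $X$ that contain no joint and no unbalanced cycle.
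If $\Lambda$ is the kernel of a homomorphism
$\chi\colon\mbb{Z}^{2}\to\mbb{C}^{\times}$, then $M_{\Lambda}$ is representable over
\mbb{C}.
Indeed, we can send the joints to a basis $v_{1},\ldots,v_{2k}$, and the edge from
$i$ to $j$ with gain $t$ to $v_{i}-\chi(t)v_{j}$.

\begin{lemma}
\label{local}
For each $\Lambda$ and each $X\subseteq E$, there is a set $W$ of at most $2k$ gains
of cycles, none of them in $\Lambda$, with the following property.
If $\Lambda'$ is a subgroup that contains $\Lambda$ and avoids $W$, then $X$ has the
same rank in $M_{\Lambda'}$ as in $M_{\Lambda}$.
\end{lemma}

\begin{proof}
From each component of $X$ that contains a cycle with gain outside $\Lambda$, choose
one such cycle and put its gain in $W$.
Then the same components contain unbalanced cycles for $\Lambda$ and for $\Lambda'$.
\end{proof}

Fix a prime $\ell$ with $2^{k/2-1}<\ell<2^{k/2}$.
For each prime $q<2^{k/2}$ other than $\ell$, let
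$\Lambda_{q}=\ell q\mbb{Z}\times\ell\mbb{Z}$.

\begin{lemma}
\label{nonrep}
The matroid $M_{\Lambda_{q}}$ is representable over no field.
\end{lemma}

\begin{proof}
Consider a representation over a field $K$.
The joints are sent to a basis $v_{1},\ldots,v_{2k}$.
The edge from $i$ to $j$ with gain $t$ is sent to a multiple of
$v_{i}-g_{ij}(t)v_{j}$, where $g_{ij}(t)\in K^{\times}$ and
$g_{ji}(-t)=g_{ij}(t)^{-1}$.
The product of these scalars around a cycle is $1$ if and only if the cycle is
dependent, that is, balanced.

Rescale the basis so that $g_{1j}(0)=1$ for every $j>1$.
Triangles with all gains zero show that $g_{ij}(0)=1$ for all $i\ne j$.
Triangles with gains $t$, $-t$, and $0$ show that $g_{ij}(t)$ is unchanged when
either index is changed, so it is a function, $g(t)$, of $t$ alone.
Triangles with gains $t$, $t$, and $-2t$ show that $g(2t)=g(t)^{2}$ whenever
$t,2t\in T$.
Hence $g$ is the restriction to $T$ of a homomorphism
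$\chi\colon\mbb{Z}^{2}\to K^{\times}$.

If $|a|,|b|<2^{k}$, then binary expansions express $(a,b)$ as a sum of $2k$ members
of $T$, so $(a,b)$ is the gain of a Hamilton cycle.
For these pairs, therefore, $\chi(a,b)=1$ if and only if $(a,b)\in\Lambda_{q}$.
Since $\ell q<2^{k}$, it follows that the $\ell^{2}$ elements $\chi(qa,b)$, where
$0\leq a,b<\ell$, are distinct roots of $z^{\ell}-1$.
This is impossible in a field.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{oneblock}}]
Consider a formula in which only elements are quantified, and fix the values of its
relation variables.
Its truth then depends only on the ranks of $k^{O(1)}$ subsets of $E$, one for each
term $r(X)$ and each assignment to the element variables.
Here the implied constant depends only on the formula.
We take $k$ to be large relative to \mcal{K}.

The group $\Lambda_{0}=\{0\}\times\ell\mbb{Z}$ is the kernel of
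$(a,b)\mapsto 2^{a}\exp(2\pi ib/\ell)$, so $M_{\Lambda_{0}}$ is representable over
\mbb{C} and satisfies \mcal{K}.
Fix relations that witness each existential sentence in \mcal{K}.
By Lemma~\ref{local}, there is a set $W$ of $k^{O(1)}$ gains outside $\Lambda_{0}$
such that the same relations are witnesses in $M_{\Lambda_{q}}$ whenever
$\Lambda_{q}$ avoids $W$.
If $(a,b)\in W\cap\Lambda_{q}$, then $a$ is a non-zero multiple of $q$, and
$|a|\leq k2^{k}$.
So each member of $W$ excludes only $O(k)$ primes $q$.
The number of available primes is exponential in $k$, so we can fix $q$ such that
$M_{\Lambda_{q}}$ satisfies every existential sentence in \mcal{K}.

Assume that $M_{\Lambda_{q}}$ fails a universal sentence in \mcal{K}, and fix
relations that witness the failure.
By Lemma~\ref{local} again, there is a set $W'$ of $k^{O(1)}$ gains outside
$\Lambda_{q}$ such that the sentence also fails in $M_{\Lambda'}$ whenever $\Lambda'$
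contains $\Lambda_{q}$ and avoids $W'$.
The group
\[
\mbb{Z}^{2}/\Lambda_{q}\cong\mbb{Z}/q\mbb{Z}\times(\mbb{Z}/\ell\mbb{Z})^{2}
\]
has $\ell+1$ subgroups of order $\ell$, and any two of them meet trivially.
As $\ell$ is exponential in $k$, one of them has a preimage $\Lambda'$ that avoids
$W'$.
But $\mbb{Z}^{2}/\Lambda'$ is cyclic of order $\ell q$, so it embeds in
$\mbb{C}^{\times}$.
Thus $M_{\Lambda'}$ is representable over \mbb{C} and does not satisfy \mcal{K}, a
contradiction.

Therefore $M_{\Lambda_{q}}$ satisfies \mcal{K}, and Lemma~\ref{nonrep} completes the
proof.
\end{proof}

\section{Other fields}
\label{other}

\subsection{The cost of finding an axiom}
We use the von Staudt construction, as in \cite{Stu87,KMM24}.
By naming intermediate results, we can convert a system of integer polynomial
equations, in polynomial time, into a system of the following kind that is solvable
in the same fields.
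There is a finite set $V$ of symbols, including $0$ and $1$, and each equation has
the form $a+b=c$ or $ab=c$, where $a,b,c\in V$.
A solution in $K$ is a map $\phi\colon V\to K$ that respects the equations and
satisfies $\phi(0)=0$ and $\phi(1)=1$.

Given such a system, we call a rank-$3$ matroid on
$\{u,v,w\}\cup\{g_{ab} : a,b\in V\}$ \emph{admissible} if it satisfies these
conditions.
\begin{enumerate}[label=(\arabic*)]
\item The sets $\{u,g_{00},g_{11}\}$, $\{v,g_{00},g_{11}\}$, and $\{u,v,g_{ab}\}$, for
all $a,b\in V$, are bases, and $w$ is not a loop.
\item For all $a,b,c\in V$, the sets $\{v,g_{ab},g_{ac}\}$, $\{u,g_{ba},g_{ca}\}$,
$\{g_{00},g_{11},g_{aa}\}$, $\{u,v,w\}$, and $\{w,g_{10},g_{01}\}$ have rank at most
two.
\item The set $\{w,g_{ab},g_{c0}\}$ has rank at most two for each equation $a+b=c$,
and so does $\{g_{00},g_{1b},g_{ac}\}$ for each equation $ab=c$.
\end{enumerate}

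\begin{lemma}
\label{staudt}
The system has a solution in $K$ if and only if some admissible matroid is
representable over $K$.
\end{lemma}

\begin{proof}
Let $\phi\colon V\to K$ be a map with $\phi(0)=0$ and $\phi(1)=1$, and consider the
vectors
\begin{equation}
\label{vectors}
u=(1,0,0),\quad v=(0,1,0),\quad w=(1,-1,0),\quad g_{ab}=(\phi(a),\phi(b),1).
\end{equation}
They satisfy (1) and (2).
Up to sign, the determinants in (3) are $\phi(a)+\phi(b)-\phi(c)$ and
$\phi(a)\phi(b)-\phi(c)$.
So (3) holds exactly when $\phi$ is a solution.

It remains to show that every representation of an admissible matroid can be put in
the form \eqref{vectors}.
By (1), a projective transformation and scaling take $u$, $v$, $g_{00}$, and $g_{11}$
to $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and $(1,1,1)$, and take each $g_{ab}$ to a vector
$(x_{ab},y_{ab},1)$.
By (2), $x_{ab}$ depends only on $a$, while $y_{ab}$ depends only on $b$, and
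$x_{aa}=y_{aa}$.
This defines $\phi$.
The last two sets in (2) make $w$ a multiple of $(1,-1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{barrier}(i)}]
Let $\varphi$ axiomatize $M(\mcal{F})$.
Given a system, we guess the list of bases of an admissible matroid.
This list has polynomial length, and from it we can check admissibility and evaluate
the rank function in polynomial time.
Each of the boundedly many quantifiers in $\varphi$ ranges over strings of polynomial
length, so we can test in \PH\ whether the matroid satisfies $\varphi$.
By Lemma~\ref{staudt}, this places $H(\mcal{F})$ in \PH.
\end{proof}

\begin{remark}
\label{degree}
Take a complex solution of the equations $a_{i}a_{i}=a_{i+1}$, for $0\leq i<t$, and
$1+1=a_{t}$.
The vectors \eqref{vectors} give a complex-representable admissible matroid with
$O(t^{2})$ elements.
Every field that represents it contains a root of $z^{2^{t}}-2$, so every number
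field that represents it has degree at least $2^{t}$.
\end{remark}

\subsection{The cost of ruling one out}

\begin{lemma}
\label{list}
Let \mcal{F} be as in Theorem~\textup{\ref{barrier}(ii)}.
The members of $M(\mcal{F})$ with ground set $\{1,\ldots,n\}$ can be listed in time
$2^{n^{O(1)}}$.
\end{lemma}

\begin{proof}
We first show how to decide, within this time, whether $\Sigma(\mcal{B},\mcal{D})$
has a zero over a member of \mcal{F}.
For \mbb{R} we use Renegar's algorithm \cite{Ren92}.
It decides the solvability of $s$ equations of degree at most $d$ in $N$ real
variables, with coefficients of bit length $\tau$, in time $\tau^{O(1)}(sd)^{O(N)}$.

In the other cases we use the integer system \eqref{linear} with $I=\emptyset$.
By Theorem~\ref{kollar}, there is a zero over some field of a given characteristic if
and only if \eqref{linear} has no solution over the corresponding prime field.
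For a fixed characteristic, Gaussian elimination decides this.
For all fields at once, we compute the Smith normal form, which takes time polynomial
in the length of \eqref{linear} \cite{KB79}.
This converts \eqref{linear} into equations $s_{i}u_{i}=e_{i}'$ with $s_{i}\geq 0$.
They are unsolvable over some prime field if and only if, for some $i$, either
$s_{i}=0\ne e_{i}'$, or $s_{i}>0$ and some prime divides $s_{i}$ but not $e_{i}'$.
The last condition holds exactly when $s_{i}$ does not divide $(e_{i}')^{b}$, where
$b$ is the bit length of $s_{i}$, so it can be checked without factoring.

Now fix a rank $k$.
Take the $k$-element sets in turn, placing each in \mcal{B} or in \mcal{D}, and at
every stage keep only those pairs $(\mcal{B},\mcal{D})$ whose system has a zero over a
member of \mcal{F}.
Every surviving pair extends to a surviving complete pair.
Apart from the pair with $\mcal{B}=\emptyset$, the surviving complete pairs describe
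exactly the rank-$k$ members of $M(\mcal{F})$.
Nelson \cite{Nel18} proved that, for $n\geq 12$, at most $2^{n^{3}/4}$ matroids on
$\{1,\ldots,n\}$ are representable over some field.
So at most $2^{n^{3}/4}+1$ pairs survive any of the at most $2^{n}$ stages.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{barrier}(ii)}]
Assume that $\PH=\EXP$.
A linear order $\prec$ identifies $E$ with $\{1,\ldots,n\}$, and lets us read a
ternary relation $i$ as an integer less than $2^{n^{3}}$.
Let $\chi(\prec,i,X)$ say that $X$ is independent in entry $i$ of the list from
Lemma~\ref{list}, where $i$ is reduced modulo the length of the list.
This property is in \EXP, so by Theorem~\ref{fagin} it is defined by a pure formula.
When $n\geq 12$, Nelson's bound shows that every entry of the list has such an index.
Therefore the sentence
\[
\exists{\prec}\ \exists i\ \bigl(\text{$\prec$ is a linear order}\ \land\
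\forall X\ (\Ind(X)\leftrightarrow\chi(\prec,i,X))\bigr)
\]
axiomatizes $M(\mcal{F})$ among matroids with at least twelve elements.
Remark~\ref{finite} completes the proof.
\end{proof}

We do not know whether two blocks of relation quantifiers suffice in
Theorem~\ref{main}.
Over the reals we expect a negative answer for any number of blocks, although by
Theorem~\ref{barrier} a proof would separate \PH\ from \EXP.

\begin{conjecture}
No sentence in SOL axiomatizes the real-representable matroids.
\end{conjecture}

\begin{thebibliography}{MNW18}

\bibitem[AKS04]{AKS04}
M.~Agrawal, N.~Kayal, and N.~Saxena,
PRIMES is in P,
\emph{Ann. of Math.} 160 (2004), 781--793.

\bibitem[AGS26]{AGS26}
R.~Andrews, A.~Garg, and \'{E}.~Schost,
Hilbert's Nullstellensatz is in the counting hierarchy,
arXiv:2602.17904.

\bibitem[BS26]{BS26}
J.~A.~Baldwin and S.~Sivek,
3-manifold decision problems and Riemann hypotheses,
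arXiv:2611.06705.

\bibitem[BFKM20]{BFKM20}
J.~Bell, D.~Funk, B.~D.~Kim, and D.~Mayhew,
Effective versions of two theorems of Rado,
\emph{Q. J. Math.} 71 (2020); arXiv:1802.10262.

\bibitem[BB26]{BB26}
M.~Bhargava and A.~Burungale,
A Diophantine definition of \mbb{Z} in \mbb{Q},
arXiv:2611.16130.

\bibitem[CT26]{CT26}
Cureton and Thorner,
preprint (2026), Theorem~1.1 and Corollary~1.2, as reported in \cite{Liu26};
see also \cite{FSW26}.

\bibitem[Fag74]{Fag74}
R.~Fagin,
Generalized first-order spectra and polynomial-time recognizable sets,
in \emph{Complexity of Computation}, SIAM--AMS Proc. 7 (1974), 43--73.

\bibitem[FSW26]{FSW26}
C.~Frei, E.~Sofos, and M.~Widmer,
Some applications of the quasi-Riemann hypothesis to class groups and small
generators of number fields,
arXiv:2610.18491.

\bibitem[Ing71]{Ing71}
A.~W.~Ingleton,
Representation of matroids,
in \emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971,
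149--167.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem,
Polynomial algorithms for computing the Smith and Hermite normal forms of an
integer matrix,
\emph{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem[KMM24]{KMM24}
E.~J.~Kim, A.~de~Mesmay, and T.~Miltzow,
Representing matroids over the reals is $\exists\mbb{R}$-complete,
\emph{Discrete Math. Theor. Comput. Sci.} 26:2 (2024), \#10.

\bibitem[Koi96]{Koi96}
P.~Koiran,
Hilbert's Nullstellensatz is in the polynomial hierarchy,
\emph{J. Complexity} 12 (1996), 273--286.

\bibitem[Kol88]{Kol88}
J.~Koll\'{a}r,
Sharp effective Nullstellensatz,
\emph{J. Amer. Math. Soc.} 1 (1988), 963--975.

\bibitem[LO77]{LO77}
J.~C.~Lagarias and A.~M.~Odlyzko,
Effective versions of the Chebotarev density theorem,
in \emph{Algebraic Number Fields}, Academic Press, 1977, 409--464.

\bibitem[Liu26]{Liu26}
B.~Liu,
Zero-free half-planes for Hecke $L$-functions over number fields and
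Quasi-Riemann Hypothesis,
arXiv:2610.26835.

\bibitem[MNW14]{MNW14}
D.~Mayhew, M.~Newman, and G.~Whittle,
Is the missing axiom of matroid theory lost forever?,
\emph{Q. J. Math.} 65 (2014), 1397--1415.

\bibitem[MNW18]{MNW18}
D.~Mayhew, M.~Newman, and G.~Whittle,
Yes, the ``missing axiom'' of matroid theory is lost forever,
\emph{Trans. Amer. Math. Soc.} 370 (2018), 5907--5929.

\bibitem[Mei26]{Mei26}
A.~Meiburg,
$\exists\mbb{R}\subseteq\mathsf{CH}$,
arXiv:2610.10514.

\bibitem[Nel18]{Nel18}
P.~Nelson,
Almost all matroids are nonrepresentable,
\emph{Bull. Lond. Math. Soc.} 50 (2018), 245--248.

\bibitem[Ope26a]{Ope26a}
OpenAI,
The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$,
preprint (2026), \url{github.com/openai/math}.

\bibitem[Ope26b]{Ope26b}
OpenAI,
Hilbert's tenth problem over the rational numbers,
preprint (2026), \url{github.com/openai/math}.

\bibitem[Ren92]{Ren92}
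J.~Renegar,
On the computational complexity and geometry of the first-order theory of the
reals, I,
\emph{J. Symbolic Comput.} 13 (1992), 255--299.

\bibitem[Roj03]{Roj03}
J.~M.~Rojas,
Dedekind zeta functions and the complexity of Hilbert's Nullstellensatz,
preprint (2003).

\bibitem[Sto76]{Sto76}
L.~J.~Stockmeyer,
The polynomial-time hierarchy,
\emph{Theoret. Comput. Sci.} 3 (1976), 1--22.

\bibitem[Stu87]{Stu87}
B.~Sturmfels,
On the decidability of Diophantine problems in combinatorial geometry,
\emph{Bull. Amer. Math. Soc.} 17 (1987), 121--124.

\bibitem[V\'{a}m78]{Vam78}
P.~V\'{a}mos,
The missing axiom of matroid theory is lost forever,
\emph{J. London Math. Soc.} (2) 18 (1978), 403--408.

\bibitem[Whi35]{Whi35}
H.~Whitney,
On the abstract properties of linear dependence,
\emph{Amer. J. Math.} 57 (1935), 509--533.

\bibitem[Zas91]{Zas91}
T.~Zaslavsky,
Biased graphs. II. The three matroids,
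\emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

\end{thebibliography}

\end{document}
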